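\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prob}[definition]{Problem}
\newcommand{\ca}{\mathcal}

\title{Highly connected regular graphs that are indecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Seymour, Rizzi found $r$-graphs whose edges cannot be partitioned into two spanning subgraphs that are again $r$-graphs, of smaller degrees. We show that maximum connectivity does not restore such a partition. There are simple $r$-connected examples for every $r\ge3$ with $r\not\equiv1\pmod4$, and $(r-1)$-connected examples for the remaining degrees. We also construct $r$-connected $r$-regular graphs of class 1 in which every part of degree at most $r/2$ of such a partition is disconnected.
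\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. For $S\subseteq V(G)$, let $\partial(S)$ be the set of edges joining $S$ to its complement. An \emph{$r$-graph} is an $r$-regular graph with $|\partial(S)|\ge r$ whenever $|S|$ is odd. Every $r$-graph has a perfect matching \cite{Seymour}, and it is of \emph{class 1} if it is the union of $r$ perfect matchings.

A \emph{decomposition} of an $r$-graph is a partition of its edges into a spanning $\rho$-graph and a spanning $\beta$-graph, where $\rho,\beta\ge1$ and $\rho+\beta=r$. These two subgraphs are its \emph{parts}. An $r$-graph without a decomposition is \emph{indecomposable}. An $r$-graph without two disjoint perfect matchings is \emph{poorly matchable}. Each part of a decomposition has a perfect matching, so poorly matchable $r$-graphs are indecomposable.

Rizzi \cite{Rizzi} answered a question of Seymour \cite{Seymour} by constructing indecomposable $r$-graphs, and even poorly matchable ones, for every $r\ge4$. His poorly matchable graphs have $4$-edge-cuts, and later work has asked how much is gained from high edge-connectivity. Thomassen \cite{Thomassen} asked whether every $r$-edge-connected $r$-graph has $r-2$ pairwise disjoint perfect matchings. He also conjectured that, for large $r$, it has at least two.

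Mattiolo and Steffen \cite{MS} answered the question negatively for $r\equiv0\pmod4$. Ma, Mattiolo, Steffen and Wolf \cite{MMSW1} did so for $r\equiv2\pmod4$. In \cite{MMSW2} they found, for $l\ge3$ and $r\ge2l$, $2l$-edge-connected $r$-graphs without $3l-5$ pairwise disjoint perfect matchings. These results limit how many perfect matchings can be removed, but they do not exclude a decomposition. For example, the $4k$-edge-connected $4k$-graphs of order $60$ in \cite{MS} arise from one another by adding perfect matchings, so they are decomposable for $k\ge2$. This leaves the highly connected form of Seymour's question.

\begin{prob}\label{prob}
If $r$ is large, is every $r$-edge-connected $r$-graph decomposable?
\end{prob}

A positive answer would imply Thomassen's conjecture. Our main result is that the answer is negative. We know of no earlier indecomposable $r$-graphs whose edge-connectivity grows with $r$.

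\begin{teo}\label{main1}
Let $r\ge3$. There are infinitely many simple $t$-connected indecomposable $r$-graphs, where
\begin{itemize}
\item $t=r$, if $r\not\equiv1\pmod4$;
\item $t=r-1$, if $r\equiv1\pmod4$.
\end{itemize}
Moreover, if $r\equiv1\pmod4$ and $r\ge9$, then there are infinitely many simple $r$-connected $r$-graphs with no decomposition into two parts of degree at least $2$.
\end{teo}

One graph thus defeats all pairs $(\rho,\beta)$ at once, including balanced ones. In the case $\rho=1$, the theorem says that no perfect matching can be deleted so as to leave an $(r-1)$-graph.

The same method shows that connectivity can be lost in every decomposition, even when decompositions exist for all pairs $(\rho,\beta)$.

\begin{teo}\label{main2}
Let $r\ge3$. There are infinitely many simple $r$-connected $r$-graphs of class 1 in which every part of degree $d$ of every decomposition has edge-connectivity at most $2\max\{0,d-\lfloor r/2\rfloor\}$. In particular, in every $1$-factorization of these graphs, any $\lfloor r/2\rfloor$ of the $1$-factors form a disconnected spanning subgraph.
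\end{teo}

We do not settle Thomassen's conjecture. The two theorems show that it cannot be proved by splitting a graph into $r$-graphs of smaller degree. We also leave open whether $t=r$ is possible in Theorem \ref{main1} for $r\equiv1\pmod4$. For $r=5$ this would give a $5$-edge-connected $5$-regular graph that is not of class 1, whose existence is asked in \cite{MMSW1}.

The proof has two steps. A weighted Petersen graph forbids one particular colour pattern at a vertex. A tree of weighted copies of $K_4$ then forces this pattern to occur in any decomposition. The parity obstruction in the Petersen graph is classical \cite{Seymour,Rizzi}, and the weightings are of the kind used in \cite{MS,MMSW1}. The second step resembles the construction of hypergraphs on trees that are not $2$-colourable, due to Pach, Tardos and T\'oth \cite{PTT}.

\section{Proof of Theorems \ref{main1} and \ref{main2}}

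Throughout, $r\ge3$ and $h=\lfloor r/2\rfloor$. The \emph{bundle} $uv$ is the set of all edges joining $u$ and $v$, and its size is its \emph{multiplicity}. We call the parts of a decomposition \emph{red} and \emph{blue}, and denote their degrees by $\rho$ and $\beta$, respectively.

\subsection{Splicing}

Let $G$ and $H$ be disjoint $r$-graphs, let $u\in V(G)$ and $v\in V(H)$, and fix a bijection between $\partial(u)$ and $\partial(v)$. To \emph{splice} $G$ and $H$ at $u$ and $v$, delete these two vertices and replace each pair of corresponding edges $xu$, $vy$ by an edge $xy$. We identify the new edge with both edges of the pair. The following lemma is standard; see \cite{MMSW1} for the case $t=r$ of (i).

\begin{lem}\label{lem:splice}
Let $F$ be obtained by splicing two $r$-graphs $G$ and $H$, and let $t\le r$.
\begin{itemize}
\item[(i)] $F$ is an $r$-graph. If $G$ and $H$ are $t$-edge-connected, then so is $F$.
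\item[(ii)] If $G$ and $H$ are of class 1, then so is $F$.
\item[(iii)] Every decomposition of $F$ induces decompositions of $G$ and $H$ with the same degrees $\rho,\beta$. If the blue part of $F$ is $\lambda$-edge-connected, then so are the blue parts of $G$ and $H$.
\end{itemize}
\end{lem}

\begin{proof}
Let $C=V(H)\setminus\{v\}$. Both $C$ and its complement in $F$ have odd size, and $|\partial(C)|=r$. Contracting $C$ gives $G$, and contracting its complement gives $H$.

(i) Clearly $F$ is $r$-regular. Let $S$ be a non-empty proper subset of $V(F)$. Replacing $S$ by its complement if necessary, assume that $|S\cap C|$ is odd. Then $|\partial(S\cap C)|\ge r$, and $|S\cup C|$ has the parity of $|S|$. By submodularity,
\[
|\partial(S)|\ge|\partial(S\cap C)|+|\partial(S\cup C)|-|\partial(C)|\ge|\partial(S\cup C)|.
\]
If $S\cup C\ne V(F)$, then $\partial(S\cup C)$ is an edge-cut of $G$ whose sides have the parity of $|S|$. If $S\cup C=V(F)$, then $|S|$ is even and $\partial(S)$ is an edge-cut of $H$. Both assertions follow.

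(ii) Permute the colours of an $r$-edge-colouring of $H$ so that it agrees with one of $G$ on corresponding edges.

(iii) Since $|C|$ is odd, $\partial(C)$ has at least $\rho$ red and at least $\beta$ blue edges. As $\rho+\beta=r$, equality holds in both cases. Hence both colour classes remain regular when $C$ or its complement is contracted. Every edge-cut of a contracted graph is an edge-cut of $F$ with sides of the same parities, which proves the statement.
\end{proof}

A family $\ca A$ of decompositions of $r$-graphs is \emph{hereditary} if, whenever it contains a decomposition of a spliced graph, it also contains the two induced decompositions. By (iii), any condition on $(\rho,\beta)$ defines a hereditary family. We may add a lower bound on the edge-connectivity of the blue part.

For positive integers $a_0,a_1,a_2$ with sum $r$, let $K(a_0,a_1,a_2)$ be the graph on the vertices $z,y_0,y_1,y_2$ in which the bundles $zy_i$ and $y_jy_k$ both have multiplicity $a_i$, whenever $\{i,j,k\}=\{0,1,2\}$. These two bundles are called \emph{opposite}.

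\begin{lem}\label{lem:K4}
$K(a_0,a_1,a_2)$ is an $r$-graph of class 1, and it is $r$-edge-connected if $a_0,a_1,a_2\le h$. In each of its decompositions, opposite bundles contain equally many blue edges.
\end{lem}

\begin{proof}
The graph is a union of $r$ perfect matchings. Its cuts with two vertices on each side have size $2(r-a_i)$, which is at least $r$ if $a_i\le h$. If the bundles $zy_i$ and $y_jy_k$ contain $p$ and $q$ blue edges, then the number of blue edges between $\{z,y_i\}$ and $\{y_j,y_k\}$ equals both $2\beta-2p$ and $2\beta-2q$.
\end{proof}

\subsection{Forcing a monochromatic set of edges}\label{sec:forcing}

In this subsection we fix a hereditary family $\ca A$ and a class $\ca G$. The class $\ca G$ consists either of all $t$-edge-connected $r$-graphs, for some $t\le r$, or of all $r$-edge-connected $r$-graphs of class 1. It is closed under splicing, and it contains $K_{r,r}$ and every $K(a_0,a_1,a_2)$ with $a_0,a_1,a_2\le h$.

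\begin{definition}
Let $G\in\ca G$ and $z\in V(G)$. Let $B$ and $W$ be disjoint subsets of $\partial(z)$ with $|B|=b$ and $|W|=w$, and let $c\in\{\mathrm{red},\mathrm{blue}\}$.
\begin{itemize}
\item $(G,z,B)$ is a \emph{$b$-test} if $G$ has no decomposition in $\ca A$ in which all edges of $B$ are blue.
\item $(G,z,B,W)$ is a \emph{$(b,w,c)$-test} if $G$ has no decomposition in $\ca A$ in which all edges of $B$ are blue and at least one edge of $W$ has colour $c$.
\end{itemize}
A test is always spliced at its vertex $z$.
\end{definition}

The next lemma is the heart of the construction. It searches $W$ for an edge of colour $c$, while a copy of the blue set $B$ is sent into both branches of the search.

\begin{lem}\label{lem:search}
Let $1\le b\le h$. If there is a $(b,1,c)$-test, then there is a $(b,w,c)$-test for every $w$ with $1\le w\le r-b$.
\end{lem}

\begin{proof}
We use induction on $w$. Let $w\ge2$, and put
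\[
a_1=\lceil (r-b)/2\rceil,\quad a_2=\lfloor (r-b)/2\rfloor,\quad w_1=\lceil w/2\rceil,\quad w_2=\lfloor w/2\rfloor .
\]
Then $1\le w_i\le a_i\le h$ and $w_i<w$ for $i\in\{1,2\}$. In particular, $K=K(b,a_1,a_2)$ belongs to $\ca G$. Let $B$ be the bundle $zy_0$ of $K$. For $i\in\{1,2\}$, choose a set $W_i$ of $w_i$ edges in the bundle $zy_i$.

By induction there is a $(b,w_i,c)$-test $(H_i,z_i,B_i',W_i')$. Splice it at $y_i$ so that $B_i'$ corresponds to the bundle $y_1y_2$ and $W_i'$ corresponds to $W_i$. Let $G\in\ca G$ be the result of the two splicings.

Suppose that $G$ has a decomposition in $\ca A$ in which $B$ is blue and some edge of $W_1\cup W_2$, say of $W_i$, has colour $c$. It induces decompositions of $K$, $H_1$ and $H_2$, all in $\ca A$. By Lemma \ref{lem:K4}, the bundle $y_1y_2$ is blue. Thus $B_i'$ is blue and $W_i'$ contains an edge of colour $c$, contrary to the choice of $H_i$. Hence $(G,z,B,W_1\cup W_2)$ is a $(b,w,c)$-test.
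\end{proof}

\begin{prop}\label{prop:forcing}
Let $1\le b\le h$, and assume that $\beta\ge b$ for every decomposition in $\ca A$. If there is a $b$-test, then some graph in $\ca G$ has no decomposition in $\ca A$.
\end{prop}

\begin{proof}
Suppose that $2\le j\le b$ and that there is a $j$-test. Singling out one of its $j$ edges turns it into a $(j-1,1,\mathrm{blue})$-test. Lemma \ref{lem:search} then gives a $(j-1,r-j+1,\mathrm{blue})$-test $(G,z,B,W)$, where necessarily $W=\partial(z)\setminus B$. In a decomposition in $\ca A$, the vertex $z$ is incident with $\beta\ge j>|B|$ blue edges, so $W$ contains a blue edge. Therefore $(G,z,B)$ is a $(j-1)$-test.

Repeating this step, we obtain a $1$-test $(H,z,\{e\})$. Let $x$ be a vertex of $K_{r,r}$. At each neighbour $y$ of $x$, splice a copy of $H$ so that $e$ corresponds to $xy$. The resulting graph belongs to $\ca G$. In any of its decompositions in $\ca A$, no edge incident with $x$ is blue. Since $\beta\ge1$, there is no such decomposition.
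\end{proof}

\subsection{Decompositions of weighted Petersen graphs}

The Petersen graph $P$ has exactly six perfect matchings $M_0,\dots,M_5$. Any two of them, $M_i$ and $M_j$, share exactly one edge $e_{ij}$, and each edge arises from exactly one pair \cite{Rizzi}. Consequently, the three edges at a vertex partition $\{0,\dots,5\}$ into three pairs.

For non-negative integers $n_0,\dots,n_5$ with sum $r-3$, let $P(n_0,\dots,n_5)$ be obtained from $P$ by adding $n_i$ copies of $M_i$ for each $i$. The bundle corresponding to $e_{ij}$ has multiplicity $n_i+n_j+1$. The first statement below is known \cite{MMSW2}; we include its short proof.

\begin{lem}\label{lem:Pconn}
$P(n_0,\dots,n_5)$ is an $r$-graph. If its largest multiplicity is $\mu$, then its edge-connectivity is at least $\min\{r,2(r-\mu)\}$.
\end{lem}

\begin{proof}
If $|S|$ is odd, then $\partial(S)$ contains at least three edges of $P$ and at least one edge of each added matching. If $|S|$ is even, we may assume that $|S|\in\{2,4\}$. Then $P[S]$ is a forest, so two of its vertices have degree at most $1$ in it. Each of them is incident with at least $r-\mu$ edges of $\partial(S)$.
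\end{proof}

We use the following form of Edmonds' theorem \cite{Edmonds}. A non-negative edge weighting of a graph is a convex combination of incidence vectors of perfect matchings if and only if $\partial(v)$ has weight $1$ for every vertex $v$, and $\partial(S)$ has weight at least $1$ for every set $S$ of odd size.

\begin{lem}\label{lem:Pdec}
In every decomposition of $P(n_0,\dots,n_5)$, one of the two parts meets all fifteen bundles. In particular, there cannot be both an entirely red bundle and an entirely blue bundle.
\end{lem}

\begin{proof}
Apply Edmonds' theorem to the multiplicities of each part, divided by its degree. We obtain real numbers $p_i,q_i\ge0$ such that the bundle of $e_{ij}$ has $p_i+p_j$ red and $q_i+q_j$ blue edges. For distinct $i,j,k$ we have
\[
2p_i=(p_i+p_j)+(p_i+p_k)-(p_j+p_k).
\]
All sums of two different $p_i$ are integers. Hence either all $p_i$ are integers, or all lie in $\mathbb Z+\frac12$. The same holds for the $q_i$. Applied to $p_i+q_i$, the identity gives $p_i+q_i=n_i+\frac12$. So for one of the two colours all six coefficients lie in $\mathbb Z+\frac12$. They are then positive, and this colour occurs in every bundle.
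\end{proof}

\subsection{Highly edge-connected indecomposable $r$-graphs}

\begin{lem}\label{lem:indec}
Let $t=r$ if $r\not\equiv1\pmod4$, and $t=r-1$ otherwise. There is a $t$-edge-connected indecomposable $r$-graph.
\end{lem}

\begin{proof}
Let $\ca G$ be the class of $t$-edge-connected $r$-graphs, and let $\ca A$ consist of all decompositions with $\rho\le\beta$. Note that $\beta\ge h$ for each of them.

Put $n_0=n_1=0$, and choose $n_2,\dots,n_5$ with sum $r-3$ so that any two differ by at most $1$. For $r=4a+3$, $4a+4$, $4a+5$, $4a+6$, the largest multiplicity of $G=P(n_0,\dots,n_5)$ is $2a+1$, $2a+2$, $2a+3$, $2a+3$, respectively. This equals $h$, except when $r\equiv1\pmod4$, where it equals $(r+1)/2$. By Lemma \ref{lem:Pconn}, $G\in\ca G$.

The bundle of $e_{01}$ consists of a single edge $e$. Let $z$ be an end of $e$. The other two bundles at $z$ have $r-1$ edges in total, so one of them has at most $h$ edges. Extend this bundle to a set $B\subseteq\partial(z)\setminus\{e\}$ of size $h$. By Lemma \ref{lem:Pdec}, $(G,z,B,\{e\})$ is an $(h,1,\mathrm{red})$-test.

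Lemma \ref{lem:search} gives an $(h,r-h,\mathrm{red})$-test. Every vertex is incident with a red edge in every decomposition, so this yields an $h$-test. By Proposition \ref{prop:forcing}, some graph in $\ca G$ has no decomposition with $\rho\le\beta$. Since the names of the colours can be exchanged, that graph is indecomposable.
\end{proof}

For $r\equiv1\pmod4$, the weighted Petersen graph just used has an $(r-1)$-edge-cut. We can avoid it by enlarging the bundle of $e_{01}$ to two edges. We then have to find two red edges without losing the blue ones.

\begin{lem}\label{lem:1mod4}
Let $r\equiv1\pmod4$ and $r\ge9$. There is an $r$-edge-connected $r$-graph with no decomposition into two parts of degree at least $2$.
\end{lem}

\begin{proof}
Let $\ca G$ be the class of $r$-edge-connected $r$-graphs, and let $\ca A$ consist of all decompositions with $2\le\rho\le\beta$. Write $r=4a+5$ with $a\ge1$, so that $h=2a+2$ and $r=2h+1$. All multiplicities of
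\[
Q=P(0,1,a,a,a,a+1)
\]
are at most $h$, so $Q\in\ca G$. Let $z_Q$ be an end of $e_{01}$. The three bundles at $z_Q$ are $A$, $B_0$ and $B_1$, of sizes $2$, $h-1$ and $h$, respectively. By Lemma \ref{lem:Pdec},
\begin{equation}\label{eq:Q}
\text{no decomposition of $Q$ has $A$ red and $B_0$ blue.}
\end{equation}

We show by downward induction that there is a $(q,1,\mathrm{red})$-test for $h\le q\le r-2$. If $B_0\cup B_1$ is blue and $\rho\ge2$, then $A$ is red. So by \eqref{eq:Q}, for any $e\in A$, the quadruple $(Q,z_Q,B_0\cup B_1,\{e\})$ is an $(r-2,1,\mathrm{red})$-test.

Now let $h\le q\le r-3$, and consider $K=K(1,h,h)\in\ca G$. Let $e$ be its edge $zy_0$ and $f$ its edge $y_1y_2$. Write the bundle $zy_1$ as $B'\cup\{g\}$ with $|B'|=h-1$. Choose a set $B''$ of $q-h+1\le h-1$ edges in the bundle $zy_2$. Form $G\in\ca G$ by two splicings.
\begin{itemize}
\item Splice $K$ and $Q$ at $y_1$ and $z_Q$, so that $A$ corresponds to $\{f,g\}$ and $B_0$ corresponds to $B'$.
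\item At $y_2$ splice a $(q+1,1,\mathrm{red})$-test $(H,z_H,B_H,W_H)$, so that $W_H$ corresponds to $\{f\}$ and $B_H$ corresponds to the union of $B''$ and the bundle $y_0y_2$.
\end{itemize}
Suppose that $G$ has a decomposition in $\ca A$ in which $e$ is red and $B'\cup B''$ is blue. By Lemma \ref{lem:K4}, $f$ is red. If $g$ is red, then the induced decomposition of $Q$ contradicts \eqref{eq:Q}. If $g$ is blue, then the whole bundle $zy_1$ is blue, and hence so is the opposite bundle $y_0y_2$. Then $B_H$ is blue and $W_H$ is red, contrary to the choice of $H$. Thus $(G,z,B'\cup B'',\{e\})$ is a $(q,1,\mathrm{red})$-test.

In particular, there is an $(h,1,\mathrm{red})$-test. As in the proof of Lemma \ref{lem:indec}, Lemma \ref{lem:search} gives an $h$-test, and Proposition \ref{prop:forcing} gives a graph in $\ca G$ with no decomposition in $\ca A$.
\end{proof}

\subsection{Class 1 graphs whose parts have low connectivity}

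\begin{lem}\label{lem:class1}
There is an $r$-edge-connected $r$-graph of class 1 in which every part of degree $d$ of every decomposition has edge-connectivity at most $2\max\{0,d-h\}$.
\end{lem}

\begin{proof}
Let $\ca G$ be the class of $r$-edge-connected $r$-graphs of class 1. Fix $d\in\{1,\dots,r-1\}$ and put $b=\min\{d,h\}$. Let $\ca A_d$ be the hereditary family of decompositions in which the blue part has degree $d$ and edge-connectivity greater than $2(d-b)$.

Consider $K=K(b,\lceil(r-b)/2\rceil,\lfloor(r-b)/2\rfloor)\in\ca G$, and let $B$ be its bundle $zy_0$. If $B$ is blue and $\beta=d$, then $\partial(\{z,y_0\})$ has exactly $2(d-b)$ blue edges. Hence $(K,z,B)$ is a $b$-test for $\ca A_d$. By Proposition \ref{prop:forcing}, there is $G_d\in\ca G$ with no decomposition in $\ca A_d$.

Splice $G_1,\dots,G_{r-1}$ together one after another, in any way. The resulting graph belongs to $\ca G$. By heredity, it has no decomposition in any $\ca A_d$. Either part of a decomposition may be called blue, so the statement follows.
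\end{proof}

\subsection{Simple graphs}

It remains to remove parallel edges and to pass from edge-connectivity to connectivity. Both are achieved by the construction of Meredith \cite{Meredith}. For an $r$-graph $G$, let $G^*$ be obtained by splicing a copy of $K_{r,r}$ at every vertex of $G$. Thus each vertex $v$ is replaced by a copy $K_v$ of $K_{r,r-1}$, and every vertex on the larger side of $K_v$ is incident with exactly one edge of $G$. The graph $G^*$ is simple.

\begin{lem}\label{lem:Meredith}
If $G$ is a $t$-edge-connected $r$-graph and $t\le r$, then $G^*$ is $t$-connected.
\end{lem}

\begin{proof}
Let $X\subseteq V(G^*)$ with $|X|\le t-1$. Suppose first that $X$ does not contain the smaller side of any $K_v$. Then each $K_v-X$ is non-empty and connected. At most $t-1$ edges of $G$ have an end in $X$, so $G^*-X$ is connected.

Otherwise $t=r$, and $X$ is the smaller side of one $K_v$. The graph $G-v$ is connected, because each of its components sends at least $r$ edges to $v$. Hence $G^*-V(K_v)$ is connected. Every vertex of $K_v-X$ has a neighbour in it, so $G^*-X$ is connected.
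\end{proof}

By Lemma \ref{lem:splice}, $G^*$ is an $r$-graph, and it is $t$-edge-connected or of class 1 whenever $G$ is. If $G$ has no decomposition in a hereditary family, then neither has $G^*$. So the sequence $G^*,G^{**},\dots$ consists of infinitely many simple $t$-connected graphs with these properties.

Starting from the graphs of Lemmas \ref{lem:indec} and \ref{lem:1mod4}, we obtain Theorem \ref{main1}. Starting from the graph of Lemma \ref{lem:class1}, we obtain the first statement of Theorem \ref{main2}. Its second statement follows because any $h$ factors of a $1$-factorization form one part of a decomposition. \qed

\end{document}
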